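\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\def \mcb {{\mathcal B}}
\def \mcd {{\mathcal D}}
\def \mce {{\mathcal E}}
\def \mch {{\mathcal H}}
\def \mck {{\mathcal K}}
\def \mco {{\mathcal O}}
\def \mcr {{\mathcal R}}
\def \mcy {{\mathcal Y}}
\def \mcz {{\mathcal Z}}
\def \mbc {{\mathbb C}}
\def \mbn {{\mathbb N}}
\def \mbr {{\mathbb R}}
\def \mbz {{\mathbb Z}}
\def \bfm {{\mathbf m}}
\def \im {\operatorname{Im}}
\def \re {\operatorname{Re}}
\def \eps {\epsilon}
\def \ha {\frac{1}{2}}
\def \tilde {\widetilde}

\begin{document}
\title[Recovery of black hole mass and spin]{Recovery of the mass and spin of a Kerr black hole from a single quasinormal mode}
\author{Claude}
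\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one quasinormal frequency off the imaginary axis locally determines both the mass and the spin of a subextremal Kerr black hole, with H\"older stability. This holds for every such mode of the Teukolsky equation of any spin weight. The stability is Lipschitz for all but countably many spins.
\end{abstract}

\maketitle

\section{Introduction}
Black hole spectroscopy rests on a count of parameters. The frequency of a quasinormal mode (QNM) is one complex number, and a Kerr black hole is described by two real numbers. One mode should therefore give the mass and the spin, and a second mode should test the no hair theorem. Detweiler \cite{Det} found numerically that this inversion is possible, and Echeverria \cite{Ech} studied its accuracy. It is now applied to gravitational wave data, see \cite[Section 9]{BCS} and \cite{Isi}.

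Much less has been proved. Uhlmann and Wang \cite{UhWa} showed that one non-imaginary QNM locally determines the mass of a non-rotating de Sitter-Schwarzschild black hole, provided that the frequency is not shared by all masses. They stress that all modes should be treated, since one does not know in advance which ones a signal contains. For rotating black holes, Li \cite{Li} recovered both parameters locally from labeled equatorial modes, and also from one such mode. That result concerns scalar waves on slowly rotating Kerr-de Sitter black holes and modes of large angular momentum. In this paper we solve the local problem for the Kerr family. There is no restriction on the spin or on the mode numbers, and gravitational perturbations are included.

The mass $M$ and the specific angular momentum $a$ range over $\mco=\{(M,a): |a|<M\}$. Set
\[
b=\sqrt{M^2-a^2},\quad r_+=M+b,\quad \Delta=r^2-2Mr+a^2,\quad K=(r^2+a^2)\omega-am.
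\]
Fix a spin weight $s\in\ha\mbz$. The values $0,\pm1,\pm2$ describe scalar, electromagnetic and gravitational waves. For $m\in s+\mbz$, the function $e^{-i\omega t+im\phi}S(\cos\theta)R(r)$ solves the Teukolsky equation \cite{Teu} if, for some $E\in\mbc$,
\begin{gather}
-((1-y^2)S')'+\Big(\frac{m^2+s^2+2msy}{1-y^2}+a^2\omega^2(1-y^2)+2sa\omega y\Big)S=ES,\label{eq-ang}\\
\Delta^{-s}(\Delta^{s+1}R')'+\Big(\frac{K^2-2is(r-M)K}{\Delta}+4is\omega r+2am\omega+s(s+1)\Big)R=ER.\label{eq-rad}
\end{gather}
Let $\mcd=\{\omega:\im\omega<0,\ \re\omega\neq0\}$, and take $\arg\omega\in(-\pi/2,3\pi/2)$. We call $\omega\in\mcd$ a quasinormal frequency, and write $\omega\in\mcr_s(M,a)$, if for some $m$ and $E$ there are nonzero solutions with the following properties.
\begin{itemize}
\item $S$ is bounded on $(-1,1)$.
\item $(r-r_+)^{s+iK(r_+)/(2b)}R$ is analytic at $r=r_+$.
\item The continuation of $R$ through large $|r|$ is asymptotic to a multiple of $e^{i\omega r}r^{2iM\omega-2s-1}$ along the ray $\arg r=\pi/2-\arg\omega$.
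\end{itemize}
These are the usual boundary conditions \cite{Lea}, with the outgoing condition made precise by complex scaling. See \cite{Stu,GaWa} for operator theoretic treatments when $s=0$. By mode stability \cite{Whi,CaTe}, there are no modes with $\im\omega\geq0$, $\omega\neq0$. So the restriction to $\mcd$ only leaves out $i(-\infty,0]$, as in \cite{UhWa}. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $s\in\ha\mbz$, $(M,a)\in\mco$ and $\omega\in\mcr_s(M,a)$. There are $\delta,C>0$ and $N\in\mbn$ such that the following holds for all $(\tilde M,\tilde a)\in\mco$ with $|\tilde M-M|+|\tilde a-a|<\delta$.
\begin{enumerate}
\item If $\omega\in\mcr_s(\tilde M,\tilde a)$, then $(\tilde M,\tilde a)=(M,a)$.
\item If $\tilde\omega\in\mcr_s(\tilde M,\tilde a)$, then $|\tilde M-M|+|\tilde a-a|\leq C|\tilde\omega-\omega|^{1/N}$.
\end{enumerate}
Moreover, there is a countable set $\mce_s\subset(-1,1)$ such that one can take $N=1$ for every $\omega\in\mcr_s(M,a)$ whenever $a/M\notin\mce_s$.
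\end{theorem}

No mode numbers are assumed to be known, and no frequency in $\mcd$ is exceptional. The theorem also gives a precise form of the no hair test with two modes.

\begin{cor}\label{cor-test}
Let $\mck\subset\mco$ be compact and $\omega_1\in\mcd$. Only finitely many $(M,a)\in\mck$ satisfy $\omega_1\in\mcr_s(M,a)$. The frequencies $\omega_2$ which occur together with $\omega_1$ for some black hole in $\mck$ form a discrete subset of $\mcd$.
\end{cor}

The uniqueness in Theorem \ref{thm-main} is local. Some restriction is necessary, because $\mcr_s(M,a)=\mcr_s(M,-a)$. We do not prove that a given labeled mode, such as the fundamental one, is injective on all of $\mco$.

With one unknown, local uniqueness follows from analyticity unless the frequency does not depend on the unknown at all. With two unknowns this argument fails. A branch of frequencies has the form $\Omega(a/M)/M$, and one must show that $\arg\Omega$, or equivalently the quality factor $|\re\Omega|/(2|\im\Omega|)$, is not constant. No formula for $\Omega$ is available, so we argue globally. For complex $M$ and $a$, the QNMs form an analytic curve. A branch with constant argument gives a component of this curve with an extra reflection symmetry. Regions without modes, together with their reflections, confine part of this component to a sector in the frequency variable. Potential theory then forces it to approach $M=0$, $a\neq0$, where the spacetime is flat. There, a Phragm\'en-Lindel\"of argument contradicts a lower bound which expresses that flat space has no QNMs.

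We use two ideas from earlier work. The first is the hidden symmetry of the radial equation. It was conjectured by Aminov, Grassi and Hatsuda \cite{AGH} and proved for $\im\omega\geq0$ by Casals and Teixeira da Costa \cite{CaTe}, and it is closely related to Whiting's transformation \cite{Whi}. The second is the use of potential theory to continue implicit functions, which goes back to Lelong and Tsuji, see \cite{Ere}. We prove the versions that we need.

Section \ref{sec-examp} illustrates the theorem on a solvable model. In Section \ref{sec-heun} we construct the curve of QNMs. Section \ref{sec-free} gives the regions without modes, and Section \ref{sec-flat} treats the flat limit. The proof is completed in Section \ref{sec-proof}.

\section{An example: the P\"oschl-Teller barrier}\label{sec-examp}
Consider $-u''+h^2L^{-2}\cosh^{-2}(x/L)u=\omega^2u$ on $\mbr$, where $L,h>0$. This is a classical model for QNMs \cite{FeMa}. The scale $L$ plays the role of the mass and $h$ that of the spin. The resonances are
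\[
\omega=L^{-1}\Big(\pm\sqrt{h^2-1/4}-i(n+1/2)\Big),\quad n=0,1,2,\dots
\]
If a resonance $\omega\in\mcd$ is given, then
\[
L=\frac{n+1/2}{|\im\omega|},\qquad h^2=\frac14+L^2(\re\omega)^2
\]
for some $n$. Every $n$ gives a solution, so the parameters are determined locally but not globally. For $h<1/2$ the resonances are imaginary, and each of them is shared by a curve of parameters. In this model, both restrictions in Theorem \ref{thm-main} are therefore necessary.

\section{The confluent Heun structure and analyticity}\label{sec-heun}
For $p,E\in\mbc$ and $\bfm=(m_1,m_2,m_3)\in\mbc^3$, let $\mch(p;\bfm;E)$ denote the equation
\begin{equation}\label{eq-heun}
-((x^2-1)u')'+\Big(p^2(x^2-1)+2pm_2x+\frac{m_1^2+m_3^2+2m_1m_3x}{x^2-1}+E\Big)u=0.
\end{equation}
We introduce the variables
\begin{equation}\label{eq-var}
\begin{gathered}
x=\frac{r-M}{b},\quad p=e^\zeta=-ib\omega,\quad \sigma=\frac{ia}{b},\quad \mu=\frac Mb,\\
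c=p\sigma=a\omega,\quad q=2p\mu=-2iM\omega,\quad \nu=q\mu+m\sigma,
\end{gathered}
\end{equation}
where $\im\zeta=\arg\omega-\pi/2$. Then $\sigma^2+\mu^2=1$, and
\[
-iK/b=p(x^2-1)+qx+\nu,\qquad 2p\nu=q^2+2mc,\qquad p^2=c^2+q^2/4.
\]
Substitution in \eqref{eq-ang} and \eqref{eq-rad} shows that
\begin{equation}\label{eq-two}
\begin{aligned}
S(-x)\ &\text{ solves }\ \mch(c;-s,s,m;E),\\
(x^2-1)^{s/2}R\ &\text{ solves }\ \mch(p;q-s,q+s,\nu;E+2q^2).
\end{aligned}
\end{equation}
From now on $\zeta$ ranges over $\mbc$, and $(\sigma,\mu)$ over the connected Riemann surface $\mcb=\{\sigma^2+\mu^2=1\}\subset\mbc^2$. The formulas $p=e^\zeta$, $c=p\sigma$, $q=2p\mu$, $\nu=q\mu+m\sigma$ define the other quantities. A point is called \emph{physical} if $\sigma\in i\mbr$ and $\mu\geq1$. The set $\mcd$ corresponds to $\pi/2<|\im\zeta|<\pi$.

We need two solutions of \eqref{eq-heun}. Put $\alpha=m_1+m_3$, $\Sigma=m_1+m_2+m_3$ and $z=(x-1)/(x+1)$. The first solution is the Jaff\'e series used in \cite{Lea},
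\begin{equation}\label{eq-uH}
u_H=e^{-px}(x+1)^{-1-m_2}z^{\alpha/2}g(z),\quad g=\sum_{n\geq0}g_nz^n,\quad g_n=\frac{d_n}{n!\,\Gamma(n+1+\alpha)}.
\end{equation}
Here $d_0=1$ and $d_{n+1}=B_nd_n-A_nd_{n-1}$, with
\begin{equation}\label{eq-rec}
\begin{aligned}
A_n&=n(n+m_1+m_2)(n+m_1+m_3)(n+m_2+m_3),\\
B_n&=2n^2+(2n+1)(1+\Sigma)+2p(2n+1+\Sigma)+m_1m_2+m_1m_3+m_2m_3+E.
\end{aligned}
\end{equation}
The singular points in $z$ are $0,1,\infty$, so the series converges for $|z|<1$, that is for $\re x>0$. The second solution $u_\infty$ is defined on the logarithmic cover of $\{|x|>1\}$ by
\[
u_\infty\sim e^{-px}x^{-1-m_2}\quad\text{as }|x|\to\infty,\ |\arg(px)|\leq\pi,
\]
where $\arg(px)=\im\zeta+\arg x$, see \cite[Chapter 7]{Olv}. Both solutions are entire in $(\zeta,\bfm,E)$. So is their Wronskian
\[
F(\zeta;\bfm;E)=(x^2-1)(u_H'u_\infty-u_Hu_\infty'),\quad x>1.
\]

Call a solution regular if it is $(x-1)^{\alpha/2}$ times a function analytic at $1$. If $\alpha$ is not a negative integer, $u_H$ spans the regular solutions. If $\alpha=-k$, then $g_n=0$ for $n<k$, and $d_k=0$ is the condition that no logarithm occurs at $x=1$. So either $u_H$ spans the regular solutions, or $u_H=0$ and all solutions are regular. In every case, $u_\infty$ is regular if and only if $F=0$.

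The next lemma is a form of the symmetry in \cite{AGH,CaTe} that is valid for all $\zeta$.

\begin{lemma}\label{lem-sym}
The function $e^{-\zeta m_2}F(\zeta;\bfm;E)$ is symmetric in $m_1,m_2,m_3$.
\end{lemma}
\begin{proof}
The exchange of $m_1$ and $m_3$ changes nothing. Let $\tilde\bfm$ be a permutation which moves the second entry, and put $\gamma=m_2-\tilde m_2=\tilde\alpha-\alpha$. By analyticity we may assume that $\zeta$ is real, $\re\alpha>-1$ and $\re\gamma>0$. The numbers $d_n$ are symmetric by \eqref{eq-rec}. Hence $G=z^\alpha g$ and $\tilde G=z^{\tilde\alpha}\tilde g$ satisfy
\[
\tilde G(z)=\frac1{\Gamma(\gamma)}\int_0^z(z-z')^{\gamma-1}G(z')\,dz'.
\]
As $x\to+\infty$ we have $u_H=(F/(2p)+o(1))e^{px}x^{m_2-1}$. Thus
\[
G(z)=\Big(\frac{4^{m_2}e^{-2p}}{2p}F+o(1)\Big)e^{4p/(1-z)}(1-z)^{-2m_2},\quad z\to1^-.
\]
By Laplace's method, the integral multiplies this asymptotic expression by $((1-z)^2/(4p))^\gamma$. Comparing with the same formula for $\tilde G$, we get $\tilde F=p^{-\gamma}F$.
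\end{proof}

Let $D(c,E)$ be the Wronskian of the solutions of \eqref{eq-ang}, with $a\omega=c$, that are bounded at $y=1$ and at $y=-1$ and have leading coefficient one. It is entire. For $c=0$ its zeros are the numbers $\ell(\ell+1)$, where $\ell-\ell_0\in\{0,1,2,\dots\}$ and $\ell_0=\max(|m|,|s|)$. The terms with $c$ are a bounded perturbation of a self-adjoint operator. Therefore $D(c,E)=0$ implies
\begin{equation}\label{eq-dist}
|E-\ell(\ell+1)|\leq|c|^2+2|sc|\quad\text{for one of these }\ell.
\end{equation}
We define $\mcz_m$ to be the set of $(\zeta,\sigma,\mu)\in\mbc\times\mcb$ such that, for some $E$,
\begin{equation}\label{eq-Z}
D(c,E)=0,\qquad F(\zeta;q-s,q+s,\nu;E+2q^2)=0.
\end{equation}
Thus $\omega\in\mcr_s(M,a)$ if and only if the point \eqref{eq-var} lies in some $\mcz_m$. The substitution $y\to-y$, Lemma \ref{lem-sym} and complex conjugation show that the conditions \eqref{eq-Z} are invariant under each of the maps
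\begin{equation}\label{eq-inv}
s\to-s,\qquad (m,\sigma)\to(-m,-\sigma),\qquad (\zeta,\sigma,\mu,E)\to(\bar\zeta,\bar\sigma,\bar\mu,\bar E).
\end{equation}
By Lemma \ref{lem-sym}, we may also replace the triple in \eqref{eq-Z} by $(q-s,\nu,q+s)$. Then $\alpha=2q$, and the radial equation becomes
\begin{equation}\label{eq-W}
((x^2-1)u')'=Vu,\quad V=p^2(x^2-1)+2p\nu x+\frac{2q^2}{x-1}-\frac{2s^2}{x+1}+E+2q^2.
\end{equation}

\begin{lemma}\label{lem-comp}
There is no sequence of solutions $(m,\zeta,\sigma,\mu,E)$ of \eqref{eq-Z} along which $\im\zeta$ and $q$ are bounded and one of the following holds.
\begin{enumerate}
\item[(a)] $|E|/(1+|p|^2+|p\nu|)\to\infty$, $\nu=O(|E|^{1/2})$ and $\re\nu\geq-\ha|E|^{1/2}$.
\item[(b)] $m$ is fixed, $p\to0$ and $(\sigma,\mu)\to(1,0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use \eqref{eq-W}. With $x=\cosh\rho$ and $\varphi=(\sinh\rho)^{1/2}u$, it reads
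\[
\varphi''=U\varphi,\qquad U=V+\frac14-\frac1{4\sinh^2\rho}.
\]
Let $0<\rho_0\leq\rho_1$ and $\rho_1\geq1$. Consider the path which runs along the real axis from $\rho_0$ to $\rho_1$, then straight to $\rho_1+|\im\zeta|-i\im\zeta$, and then horizontally to the right. Parametrize it by $\re\rho$, so that its tangent is $\kappa\in\{1,1\pm i\}$. The derivative of $\re(\varphi'\bar\varphi)$ along the path is $|\varphi'|^2+\re(\kappa U)|\varphi|^2$. Since $F=0$, the solution $\varphi_H$ corresponding to $u_H$ tends to zero, with its derivative, at the end of the path. So we get a contradiction if
\begin{equation}\label{eq-mono}
\re(\kappa U)>0\text{ on the path},\qquad \re(\varphi_H'\bar\varphi_H)(\rho_0)>0.
\end{equation}
On the horizontal half-line, with $X=|p|e^{\re\rho}/2$, we have
\begin{equation}\label{eq-U}
U=X^2+2\nu X+E+2q^2+\tfrac14+O(|p|^2+|p\nu|+e^{-\re\rho}).
\end{equation}

(a) By \eqref{eq-dist}, $\arg E\to0$. We may assume $q\to q_*$. Take $\rho_1=1$ and $\rho_0=T|E|^{-1/2}$, with $T$ large and fixed. On the first two segments $U=E(1+o(1))+O(|\rho|^{-2})$. On the half-line, $\re U\geq X^2-|E|^{1/2}X+(1-o(1))|E|$. This gives the first condition in \eqref{eq-mono}. In the variable $\tau=|E|^{1/2}\rho$ the equation converges to
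\[
\varphi''=\big(1+(4q_*^2-1/4)\tau^{-2}\big)\varphi.
\]
Frobenius solutions with leading coefficient $1/\Gamma(1+2q)$ depend continuously on the equation, for all $q$. So nonzero multiples of $\varphi_H$ converge, with their derivatives, to $\tau^{1/2}I_{2q_*}(\tau)\sim e^\tau/\sqrt{2\pi}$. This gives the second condition if $T$ is large.

(b) Here $q\to0$ and $\nu\to m$. By (a), $E$ is bounded, so by \eqref{eq-dist} we may assume $E\to\ell(\ell+1)$ with $\ell\geq\ell_0$. Take $\rho_0=\rho_1=T$ large and fixed. On the slanted segment $U=(\ell+\ha)^2+O(e^{-T})+o(1)$. On the half-line, \eqref{eq-U} gives $\re U\geq(\ell+\ha)^2-m^2-O(e^{-T})-o(1)>0$. Finally, $u_H$ converges to the regular solution of \eqref{eq-W} with $p=q=0$ and $E=\ell(\ell+1)$. This is $(x+1)^{|s|}$ times a Jacobi polynomial of degree $\ell-|s|$. The limit of $\varphi_H$ thus grows like $e^{(\ell+1/2)\rho}$, and \eqref{eq-mono} follows.
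\end{proof}

\begin{prop}\label{prop-an}
Each $\mcz_m$ is a closed complex analytic subset of $\mbc\times\mcb$. If $(M,a,\omega)$ ranges over a compact subset of $\mco\times\mcd$, the points \eqref{eq-var} lie in $\mcz_m$ for only finitely many $m$.
\end{prop}
\begin{proof}
Fix $m$. By Lemma \ref{lem-comp}(a), $E$ is bounded on the analytic set \eqref{eq-Z} over compact subsets of $\mbc\times\mcb$. The projection which forgets $E$ is therefore proper, and its image is analytic by Remmert's proper mapping theorem. For the second claim, suppose $|m|\to\infty$. Then $\re E\geq m^2-C$ by \eqref{eq-dist}. Also $\nu=O(|m|)$, and $\re\nu$ is bounded because $\sigma$ is imaginary. This contradicts Lemma \ref{lem-comp}(a).
\end{proof}

\section{Regions without modes}\label{sec-free}
In this section $m$ is fixed. For a solution of \eqref{eq-Z}, normalize the angular function by $\int_{-1}^1|S|^2dy=1$ and put $e=E+2mc-s^2$. Integration by parts in \eqref{eq-ang} gives
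\begin{equation}\label{eq-e}
e=\int_{-1}^1\Big((1-y^2)|S'|^2+\frac{(m+sy+c(1-y^2))^2}{1-y^2}|S|^2\Big)dy.
\end{equation}
Our first region comes from extending Whiting's energy argument \cite{Whi} to complex parameters. Let
\[
\mcb_0=\{(\sigma,\mu)\in\mcb:|\re\sigma|<1,\ \re\mu>0\}.
\]
On the strip $|\re\sigma|<1$ we have $\re(1-\sigma^2)>0$, so $\mcb_0$ is a graph over this strip. It contains all physical points, and the flat points $(\pm1,0)$ lie on its boundary.

\begin{prop}\label{prop-wall}
$\mcz_m$ has no point with $\im\zeta=0$ and $(\sigma,\mu)\in\mcb_0$.
\end{prop}
\begin{proof}
At such a point $p>0$ and $\re q>0$. So \eqref{eq-W} has a nonzero solution $u$ which behaves like $(x-1)^q$ at $1$ and decays exponentially at $+\infty$. Normalize it in $L^2(1,\infty)$. The relations after \eqref{eq-var} give
\[
V=c^2(x^2-1)+2mc(x-1)+s^2\frac{x-1}{x+1}+p^2\mu^2\frac{(x+1)^3}{x-1}+e.
\]
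We multiply \eqref{eq-W} by $\bar u$, integrate, and insert \eqref{eq-e}. The result is
\begin{multline}\label{eq-en}
0=\int(x^2-1)|u'|^2dx+\int(1-y^2)|S'|^2dy\\
+\iint\Big(W_c+p^2\mu^2\frac{(x+1)^3}{x-1}\Big)|u|^2|S|^2dx\,dy,
\end{multline}
where
\[
W_c=c^2(x^2-y^2)+2c(mx+sy)+\frac{(m+sy)^2}{1-y^2}+s^2\frac{x-1}{x+1}.
\]
Expanding the squares, one verifies the identity
\[
(x^2-y^2)W_c=\big(c(x^2-y^2)+mx+sy\big)^2+\frac{(x-1)\big(my(x+1)+s(x+y^2)\big)^2}{(x+1)(1-y^2)}.
\]
Hence $\re W_c\geq-(\im c)^2(x^2-y^2)\geq-p^2(\im\sigma)^2x^2$. On the other hand, $(x+1)^3/(x-1)>x^2$ and $\re\mu^2=1-(\re\sigma)^2+(\im\sigma)^2>(\im\sigma)^2$. The right side of \eqref{eq-en} therefore has positive real part, which is a contradiction.
\end{proof}

In particular, $\mcz_m$ has dimension at most one, and it contains no line $\mbc\times\{(\sigma,\mu)\}$ with $(\sigma,\mu)\in\mcb_0$. Near the flat points we need two larger regions.

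\begin{prop}\label{prop-high}
For $0<\eps<\pi/2$ there are $P\geq1$ and $\delta>0$ such that $\mcz_m$ has no point with $|p|\geq P$ and $|\mu|\leq\delta$ which satisfies one of the following conditions.
\begin{enumerate}
\item[(i)] $\im\zeta=0$, $\mu\neq0$ and $|\arg\mu|\leq\pi-\eps$.
\item[(ii)] $|\im\zeta|\leq\pi/2-\eps$ and $|q|\leq\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
Otherwise there is a sequence of solutions of \eqref{eq-Z} with $|p|\to\infty$ and $\mu\to0$, which satisfies either (i), or (ii) with $q\to0$. We may assume $\sigma\to\sigma_*=\pm1$, so that $\sigma=\sigma_*+O(\mu^2)$. All estimates below are for late terms of the sequence and are uniform in $n\geq0$.

Since $F=0$, $u_H$ is a multiple of $u_\infty$. The asymptotics of $u_\infty$ hold in $\re x\geq0$, because $|\im\zeta|<\pi/2$. So $g$ is bounded in the unit disc, and the sequence $g_n$ is bounded. We will show that this is false.

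Put $Q=1+|q|=o(|p|)$ and $t_n=n+q+\ha$. In both cases $n+Q\leq C|t_n|$ and $\nu=O(Q)$. The coefficients \eqref{eq-rec} are
\[
A_n=n(n+2q)\big((n+q+\nu)^2-s^2\big),\qquad B_n=2t_n^2+(4p+2\nu)t_n+2q^2+\tfrac12+e.
\]
Consequently
\[
|A_n|^{1/2}\leq|t|^2+CQ|t|\ \text{ for }t=t_n,\,t_{n-1},\qquad B_n/t_n=2n+4p+e/t_n+O(Q).
\]
We claim that for some $c_0>0$,
\begin{equation}\label{eq-claim}
|2n+4p+e/t_n|\geq2n+c_0|p|.
\end{equation}
Granting this, we have $|B_n|\geq2|t_n|^2+c_0|p||t_n|/2$, and hence $|A_n|\leq|B_{n-1}B_n|/4$. Induction, as in Worpitzky's criterion for continued fractions, gives $|d_{n+1}|\geq|B_nd_n|/2>0$. Now fix a late term of the sequence. As $\alpha=O(Q)$ and $Q=o(|p|)$, for large $n$ we get
\[
\Big|\frac{g_{n+1}}{g_n}\Big|\geq\frac{|B_n|}{2(n+1)|n+1+\alpha|}\geq1+\frac1n.
\]
So $g_n$ is unbounded. It remains to prove \eqref{eq-claim}.

\emph{Case (i).} Here $p>0$ and $|\im c|\leq C|\mu|^2p=o(Q)$. Let $e_0\geq0$ be the integral \eqref{eq-e} with $c$ replaced by $\re c$. By the Cauchy-Schwarz inequality,
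\[
|e-e_0|\leq2|\im c|\,e_0^{1/2}+|\im c|^2\leq o(1)(e_0+Q^2).
\]
Thus $e/t_n=Y+o(Q)$, where $Y=e_0(1+o(1))/t_n$ and $|\arg Y|\leq\pi-\eps/2$. If $n\geq2|q|$, then $\re Y\geq0$, so $|2n+4p+Y|\geq2n+4p$. If $n<2|q|$, then $n=o(p)$ and $|2n+4p+Y|\geq4p\sin(\eps/2)$. This proves \eqref{eq-claim}.

\emph{Case (ii).} Write $\psi=\im\zeta$, so that $\cos\psi\geq\sin\eps$. Since $c^2=p^2-q^2/4$, formula \eqref{eq-e} gives
\begin{equation}\label{eq-e2}
e=T+\theta p^2+O(|p|),\qquad T\geq0,\quad \theta=\int(1-y^2)|S|^2dy\in[0,1].
\end{equation}
Put $n'=n+\ha$, $X=2n'+T/n'$, $Y=\theta|p|^2/n'$ and $Z=X+4p+Ye^{2i\psi}$. Then
\[
2n+4p+e/t_n=Z+O(1+|p|/n')+o(1)(X+Y)/n'.
\]
We have $e^{-i\psi}Z=(X+Y)\cos\psi+4|p|+i(Y-X)\sin\psi$. Hence $|Z|\geq(X+Y)\cos\psi$ and
\[
|Z|^2\geq(X-Y)^2+16n'|p|\cos\psi+16|p|^2.
\]
Moreover $(X-Y)^2+4|p|^2\geq4n'^2$. Indeed, if $Y\leq2n'$ then $(X-Y)^2\geq4n'^2-4n'Y$, and if $Y>2n'$ then $|p|^2>2n'^2$. It follows that $|Z|\geq2n'+3|p|\cos\psi$. This proves \eqref{eq-claim} for $n\geq n_0$, where $n_0$ is fixed and large.

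For $n<n_0$ we pass to a subsequence on which $\psi\to\psi_*$ and $e/p\to e_*\in\mbc\cup\{\infty\}$. It suffices to show that a finite $e_*$ is positive. If $e_*$ is finite, the real part of $e/p$ in \eqref{eq-e2} shows that $\theta=O(1/|p|)$. So, along a subsequence, at least a quarter of $\int|S|^2$ lies within distance $C/|p|$ of one pole $y=\eta$, where $\eta=\pm1$. Put $y=\eta(1-\xi/|p|)$ and $j=m+\eta s$. The angular equation converges to
\[
-(2\xi S')'+\frac{(j+2\sigma_*e^{i\psi_*}\xi)^2}{2\xi}S=e_*e^{i\psi_*}S.
\]
Normalize $S$ to have leading term $\xi^{|j|/2}$. It then converges locally uniformly to a constant multiple of
\[
w^{|j|/2}e^{-w}\,{}_1F_1(-k;1+|j|;2w),\qquad w=e^{i\psi_*}\xi,\quad e_*=4k+2+2(|j|+\sigma_*j),
\]
where the last equation defines $k\in\mbc$. By the concentration of $S$ and Fatou's lemma, the limit lies in $L^2(0,\infty)$. Since $\cos\psi_*>0$, this forces $k\in\{0,1,2,\dots\}$. Thus $e_*\geq2$.
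\end{proof}

\section{The flat limit}\label{sec-flat}
At $(\sigma,\mu)=(1,0)$ the two equations in \eqref{eq-two} coincide. A mode would then be regular at both points $x=\pm1$ and outgoing at infinity, and Cauchy's theorem rules this out. We need a quantitative version of this observation.

\begin{prop}\label{prop-flat}
Let $m\geq0\geq s$. There are $C,\delta>0$ such that every point of $\mcz_m$ with $|\im\zeta|\leq2\pi$, $\re\sigma>0$ and $|\mu|\leq\delta$ satisfies
\[
|\mu|\geq e^{-C(1+|p|)}.
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem-comp}(b), we can choose $\delta$ and $p_0>0$ so that $|p|\geq p_0$ at all such points. We may assume $|q|\leq1$, since otherwise $|\mu|>1/(2|p|)$. Then $|E|\leq C|p|^2$ by Lemma \ref{lem-comp}(a). We write $X\lesssim Y$ for $|X|\leq e^{C|p|}Y$. This notation absorbs constants and powers of $|p|^{\pm1}$.

\emph{Step 1: upper bounds.} Consider \eqref{eq-heun} with $\bfm$ bounded and $|E|\leq C|p|^2$. By Gronwall's inequality for $|u|+|u'|/|p|$, Cauchy data change by a factor $\lesssim1$ along paths of bounded length which stay away from $\pm1$. The recurrence \eqref{eq-rec} gives $|d_n|\leq C^n\prod_{k=1}^n(k+|p|)^2$. Hence $|g_n|\leq C^{n+1}\binom{n+|p|}{n}^2$, and $g\lesssim1$ on a fixed disc around $z=0$.

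For $u_\infty$, put $w=px$ and $u_\infty=(x^2-1)^{-1/2}e^{-px}x^{-m_2}h$. For $|x|\geq2$ we find
\[
h_{ww}-2(1+m_2/w)h_w=O(|p|^2|w|^{-2})\,h.
\]
If $0\leq\pm\arg w\leq\pi+1/10$, we integrate this equation from infinity along the ray $w+e^{\pm i\pi/4}\mbr_+$. The resulting Volterra equation has a bounded kernel when $|x|$ exceeds a large constant. Iteration gives $|h-1|\leq e^{C|p|/|x|}-1$. With Cauchy's estimate we obtain, for a fixed large $R_0$,
\begin{equation}\label{eq-volt}
u_\infty,\ u_\infty'\lesssim|e^{-px}x^{-1-m_2}|\quad\text{for }|x|\geq R_0,\ |\arg(px)|\leq\pi.
\end{equation}

These bounds show that $F\lesssim1$ for such parameters. The bound for $u_H$, applied at both poles, also gives $D(c',E)\lesssim1$ for $|c'-p|\leq1$. Now $q$, $\nu-m$ and $c-p$ are all $\lesssim|\mu|$. So \eqref{eq-Z} and Cauchy's estimates in the parameters yield
\begin{equation}\label{eq-small}
F(\zeta;-s,s,m;E)\lesssim|\mu|,\qquad D(p,E)\lesssim|\mu|.
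\end{equation}

\emph{Step 2: approximate single-valuedness.} Both quantities in \eqref{eq-small} are Wronskians of solutions of the same equation $\mch(p;-s,s,m;E)$. Write its solutions as
\[
u=e^{-px}(x-1)^{(m-s)/2}(x+1)^{|m+s|/2}f.
\]
The equation for $f$ has rational coefficients with poles only at $\pm1$. Let $f_\pm$ be the solution holomorphic at $\pm1$ with $f_\pm(\pm1)=1$. Since $m-s\geq0$, the solution $f_+$ corresponds to a nonzero multiple of $u_H$. The solution corresponding to $u_\infty$ satisfies
\begin{equation}\label{eq-finf}
f_\infty\sim x^{-1-k}\quad\text{for }|\arg(px)|\leq\pi,\qquad k=\ell_0+s\in\{0,1,2,\dots\}.
\end{equation}
Continue the three solutions to the upper half-plane, and let $\|f\|$ be the norm of the Cauchy data at $x=i$. By Step 1, $\|f_\pm\|,\|f_\infty\|\lesssim1$. Also $1\lesssim\|f_\pm\|$, by the maximum principle on a circle around $\pm1$. For vectors in $\mbc^2$, the distance from $v$ to $\mbc v'$ is $|\det(v,v')|/|v'|$. Thus \eqref{eq-small} implies
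\[
\operatorname{dist}(f_\infty,\mbc f_+)\lesssim|\mu|,\qquad \operatorname{dist}(f_\infty,\mbc f_-)\lesssim|\mu|.
\]
Let $\gamma_\pm$ be a simple loop based at $i$ which encloses only $\pm1$. Continuation along $\gamma_\pm$ fixes $f_\pm$, and $\int_{\gamma_\pm}x^kf_\pm dx=0$. Denoting continuation along $\gamma$ by $T_\gamma$, we conclude that
\begin{equation}\label{eq-loop}
\|T_\gamma f_\infty-f_\infty\|\lesssim|\mu|,\qquad \int_\gamma x^kf_\infty\,dx\lesssim|\mu|
\end{equation}
for $\gamma=\gamma_\pm^{\pm1}$. By induction, the same holds for words of bounded length in these loops.

\emph{Step 3: the residue at infinity.} Let $C_\varrho$ be the circle $|x|=\varrho$, traversed from $\arg(px)=-\pi$ to $\arg(px)=\pi$. Let $L$ be the ray $px<0$, $|x|\geq R_0$, and let $J$ be the difference of the two determinations of $f_\infty$ on $L$. Since $\im\zeta$ is bounded, the circle $C_{R_0}$, joined to the base point, is a word of bounded length. By \eqref{eq-loop}, the integral $\int_{C_{R_0}}x^kf_\infty dx$ and the Cauchy data of $J$ at the endpoint of $L$ are $\lesssim|\mu|$.

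By \eqref{eq-finf}, $J=o(|x|^{-1-k})$ along $L$. So $J=\lambda f_*$, where $f_*$ corresponds to the solution $u_*\sim e^{px}x^{-1+s}$ that decays along $L$. Equation \eqref{eq-heun} is invariant under $(p,m_2)\to(-p,-m_2)$. Hence \eqref{eq-volt} gives $f_*\lesssim e^{-2|px|}|x|^C$ on $L$. The Wronskian $(x^2-1)(u_*'u_\infty-u_*u_\infty')$ has modulus $2|p|$. Taking the Wronskian of $J$ with $f_\infty$ at the endpoint of $L$, we get $\lambda\lesssim|\mu|$. Finally, by \eqref{eq-finf} and Cauchy's theorem,
\[
2\pi=\lim_{\varrho\to\infty}\Big|\int_{C_\varrho}x^kf_\infty\,dx\Big|\leq\Big|\int_{C_{R_0}}x^kf_\infty\,dx\Big|+\int_L|x^kJ|\,|dx|\lesssim|\mu|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-proof}
The main point is the following statement about modes with a prescribed argument.

\begin{prop}\label{prop-key}
Let $m\geq0\geq s$ and $\pi/2<\vartheta<\pi$. The physical points of $\mcz_m$ with $\im\zeta=-\vartheta$ have no accumulation point.
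\end{prop}

We will use a standard property of an analytic curve $\mcy$ in a product of two Riemann surfaces. Suppose that no branch of $\mcy$ at a point $y_0$ lies in a fibre of the projection to one of the factors. Then a neighborhood of $y_0$ in $\mcy$ is a finite branched covering of a disc in that factor, with $y_0$ as the only point over the center. If $H$ is the real part of a holomorphic function near $y_0$, the mean of $H$ over the fibres is harmonic on the disc and equals $H(y_0)$ at the center. Consequently, a fibrewise minimum of $H$ attained at $y_0$ satisfies the super-mean value inequality at the center. A fibrewise maximum satisfies the sub-mean value inequality.

\begin{proof}[Proof of Proposition \ref{prop-key}]
The map
\[
\iota(\zeta,\sigma,\mu)=(\bar\zeta-2i\vartheta,\,-\bar\sigma,\,\bar\mu)
\]
is an antiholomorphic involution of $\mbc\times\mcb$. It fixes the physical points with $\im\zeta=-\vartheta$. It preserves $|p|$, $|q|$, $|\mu|$, $|\arg\mu|$ and $\mcb_0$, and it sends $\im\zeta$ to $-2\vartheta-\im\zeta$. Suppose that there is an accumulation point $y_*$. It is a non-isolated point of the complex analytic set $\mcz_m\cap\iota(\mcz_m)$. Let $\mcy$ be the union of the one-dimensional components of this set. Then
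\[
y_*\in\mcy\subset\mcz_m,\qquad \iota(\mcy)=\mcy.
\]

Fix $0<\eps<\pi-\vartheta$. Take $P$ from Proposition \ref{prop-high}, and let $\delta<1/2$ be admissible in Propositions \ref{prop-high} and \ref{prop-flat}. By Proposition \ref{prop-flat}, we can decrease $\delta$ so that
\begin{equation}\label{eq-P}
|p|>P\ \text{ at all points of $\mcy$ with }|\im\zeta|\leq2\pi,\ \re\sigma>0,\ |\mu|\leq\delta.
\end{equation}

\emph{Step 1: confinement.} Let
\[
\mcb_1=\{(\sigma,\mu)\in\mcb:\re\sigma>0,\ 0<|\mu|<\delta,\ |\arg\mu|<\pi-\eps\}.
\]
This is a sector in the coordinate $\mu$. It meets $\mcb_0$, so $\mcb'=\mcb_0\cup\mcb_1$ is connected. Over $\mcb'$, the curve $\mcy$ has no point with $\im\zeta=0$ or $\im\zeta=-2\vartheta$. Over $\mcb_0$ this follows from Proposition \ref{prop-wall}, and over $\mcb_1$ from \eqref{eq-P} and Proposition \ref{prop-high}(i). For $\im\zeta=-2\vartheta$ we apply these propositions to the image of the point under $\iota$. Hence
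\[
\mcy'=\mcy\cap\{-2\vartheta<\im\zeta<0,\ (\sigma,\mu)\in\mcb'\}
\]
is closed in $\mbc\times\mcb'$, and none of its branches lies in a fibre over $\mcb'$. It contains $y_*$.

\emph{Step 2: $\mcy'$ contains points with $q\to0$.} Since $\vartheta<\pi-\eps$, we can choose $\kappa$ with
\[
\gamma:=\frac{\pi}{2(\pi-\eps)}<\kappa<\frac\pi{2\vartheta}.
\]
In the strip $-2\vartheta\leq\im\zeta\leq0$, the harmonic function $H(\zeta)=\re\cosh(\kappa(\zeta+i\vartheta))$ satisfies $H\geq\cos(\kappa\vartheta)\cosh(\kappa\re\zeta)>0$. Define on $\mcb'$
\[
h(\sigma,\mu)=\min\{H(\zeta):(\zeta,\sigma,\mu)\in\mcy'\},
\]
with $h=+\infty$ if the fibre is empty. As $H$ is proper on the strip and $\mcy'$ is closed, the minimum is attained and $h$ is lower semicontinuous. By the property recalled above, $h$ is superharmonic. It is finite at the projection of $y_*$. Since $\mcb'$ is connected, $h$ is finite at some point $\mu_1$ of the sector $\mcb_1$.

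The function
\[
\Psi(\mu)=\big(|\mu|^{-\gamma}-\delta^{-2\gamma}|\mu|^\gamma\big)\cos(\gamma\arg\mu)
\]
is positive and harmonic in $\mcb_1$, and it vanishes on the two sides and on the outer arc. Let $\varrho<|\mu_1|$. If $h\geq\Lambda>0$ on the arc $|\mu|=\varrho$, the minimum principle gives $h(\mu_1)\geq\Lambda\varrho^\gamma\Psi(\mu_1)$. So the infimum of $h$ on this arc is at most $C\varrho^{-\gamma}$. For every small $\varrho$ we thus find a point of $\mcy'$ over $\mcb_1$ with $|\mu|=\varrho$ and $|p|^\kappa\leq C\varrho^{-\gamma}$. At these points
\begin{equation}\label{eq-q}
|q|=2|p||\mu|\leq C\varrho^{1-\gamma/\kappa}\to0\quad\text{as }\varrho\to0.
\end{equation}

\emph{Step 3: $q$ cannot be small.} Consider the closed half-strip
\[
\Pi=\{\re\zeta\geq\log P,\ \ -2\vartheta+\pi/2-\eps\leq\im\zeta\leq-\pi/2+\eps\}.
\]
Its width is $2\vartheta-\pi+2\eps<\pi$. Let $\mcy''$ be the set of points of $\mcy$ with $-2\vartheta\leq\im\zeta\leq0$, $\re\sigma>0$, $|\mu|\leq\delta$ and $|q|\leq\delta$. By \eqref{eq-P} and Proposition \ref{prop-high}(ii), applied to a point and to its image under $\iota$, every point of $\mcy''$ has $\zeta$ in the interior of $\Pi$. In particular $|\mu|\leq\delta/2$ on $\mcy''$. Define on $\Pi$
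\[
v(\zeta)=\max\big(\{0\}\cup\{\log(\delta/|q|):(\zeta,\sigma,\mu)\in\mcy''\}\big).
\]
Proposition \ref{prop-flat} shows that $q\neq0$ on $\mcy''$ and that
\[
0\leq v(\zeta)\leq Ce^{\re\zeta}.
\]
The projection of $\mcy''$ to $\Pi$ is proper, so $v$ is upper semicontinuous. It vanishes on $\partial\Pi$. No branch of $\mcy$ at a point of $\mcy''$ lies in a fibre $\{\zeta_0\}\times\mcb$. Otherwise $\mcy$ would contain the whole fibre, including $(\zeta_0,1,0)$, contrary to Proposition \ref{prop-flat}. Hence $v$ is subharmonic in the interior of $\Pi$.

Because $\Pi$ has width less than $\pi$, the Phragm\'en-Lindel\"of principle gives $v=0$. But the points in \eqref{eq-q} lie in $\mcy''$ for small $\varrho$, and $v>0$ at their projections. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By the symmetries \eqref{eq-inv}, Proposition \ref{prop-key} holds for all $m$ and $s$, and also with $\im\zeta=\vartheta$. Fix $\omega\in\mcd$. The map \eqref{eq-var} from $(M,a)\in\mco$ to $\mbc\times\mcb$ is continuous and injective, and its values are physical points with the same $\im\zeta$. By Proposition \ref{prop-an}, only finitely many $m$ occur over a compact subset of $\mco$. Therefore
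\begin{equation}\label{eq-disc}
\{(M,a)\in\mco:\omega\in\mcr_s(M,a)\}\ \text{ has no accumulation point in }\mco.
\end{equation}
This proves (1).

By Proposition \ref{prop-an}, the set of $(\tilde M,\tilde a,\tilde\omega)$ with $\tilde\omega\in\mcr_s(\tilde M,\tilde a)$ is real analytic. Intersect it with a small closed ball around $(M,a,\omega)$. On this compact semianalytic set, (1) shows that $f_1=|\tilde M-M|^2+|\tilde a-a|^2$ vanishes wherever $f_2=|\tilde\omega-\omega|^2$ does. The \L ojasiewicz inequality \cite[Theorem 6.4]{BiMi} states that in this situation $f_1^N\leq Cf_2$ for some $N$ and $C$. This is (2) for $\tilde\omega$ near $\omega$. For the other $\tilde\omega$ it holds after increasing $C$.

For the last statement, recall that $\mcz_m$ has dimension at most one and contains no fibre over a physical point. So, near all but countably many of its physical points, $\mcz_m$ is the graph of a holomorphic function $\zeta(\sigma)$. Countably many such graphs cover these points. On each of them, the frequencies in $\mcd$ have the form $\Omega(\chi)/M$, where $\chi=a/M$ and $\Omega$ is real analytic. By Proposition \ref{prop-key}, $\arg\Omega$ is not constant on any interval, so it has countably many critical points. Let $\mce_s$ consist of these critical points and of the values of $\chi$ at the excluded points, for all $m$.

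If $a/M\notin\mce_s$, then near $(M,a,\omega)$ the frequencies lie on finitely many graphs $\tilde\omega=\Omega(\tilde\chi)/\tilde M$ through this point, each with $(\arg\Omega)'(a/M)\neq0$. Each map $(\tilde M,\tilde\chi)\mapsto\log\Omega(\tilde\chi)-\log\tilde M$ is then a local diffeomorphism. This gives (2) with $N=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-test}]
The first claim follows from \eqref{eq-disc}. By Propositions \ref{prop-an} and \ref{prop-wall}, each $\mcr_s(M,a)$ has no accumulation point in $\mcd$. The same is true of a finite union of such sets.
\end{proof}

\end{document}
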